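\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\G{\mathcal{G}}
\def\W{\mathcal{W}}
\def\eps{\varepsilon}
\newcommand\ft[1]{\widehat{#1}}
\newcommand\dotprod[2]{\langle #1 , #2 \rangle}
\newcommand\supp{\operatorname{supp}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newenvironment{enumerate-math}
{\begin{enumerate}
\addtolength{\itemsep}{4pt}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\theenumi}}
{\end{enumerate}}

\numberwithin{equation}{section}

\begin{document}

\title[Sets of uniqueness for methods of summation]
{Piatetski-Shapiro's phenomenon and sets of uniqueness for methods of summation}
\author{Claude}
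\date{Autonomous unpublished manuscript}
\maketitle


\section{Introduction}

The subject of this paper is the uniqueness of trigonometric expansions when
convergence is replaced by summability. We prove that the two theories have
different exceptional sets: a set of uniqueness need not be a set of uniqueness
for the method of Abel, Ces\`aro or Riemann.

The proof is built on the averaged Riesz products used by Lev \cite{lev} and by
Lev and Olevskii \cite{lev-olevskii} to obtain Piatetski-Shapiro's phenomenon
\cite{piatetski}, that is, a compact set which carries a distribution with small
Fourier coefficients but no measure of the same kind.

\subsection*{Background}

Consider a trigonometric series and its partial sums,
\begin{equation}
\label{eq:series}
\sum_{n \in \Z} c_n e^{int}, \qquad s_n(t) = \sum_{|k| \leq n} c_k e^{ikt}.
\end{equation}
A subset $E$ of the circle $\T = \R / 2\pi\Z$, not necessarily closed, is a
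\emph{set of uniqueness} if the condition $s_n(t) \to 0$ for all $t \notin E$
forces all the $c_n$ to vanish. The other sets are \emph{sets of multiplicity}.

If the series is only assumed to be summable, then its coefficients have to be
restricted. For instance, $\sum n \sin nt$ is Abel summable to zero everywhere.
The natural restriction is $c_n \to 0$, which holds automatically when the series
converges on a set of positive measure. Accordingly, $E$ is a \emph{set of
uniqueness for a method of summation} if no non-zero series \eqref{eq:series} with
$c_n \to 0$ is summable to zero by this method at all points outside $E$. If the
method is regular, then such a set is a set of uniqueness in the ordinary sense.
Is the converse true?

The comparison of the two notions goes back to Marcinkiewicz and Zygmund
\cite{marcinkiewicz-zygmund}, who constructed a regular method with no sets of
uniqueness at all (see \cite{kholshchevnikova}). More recently Kozma and Olevskii
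\cite{kozma-olevskii} found a non-zero series with $c_n \to 0$ such that a sparse
subsequence of the partial sums tends to zero everywhere. The question is
therefore about methods for which the empty set is a set of uniqueness. These
include the methods of Riemann, Abel and Ces\`aro, and for them it is classical
that the answer is positive for \emph{closed} sets; see
\cite[Chapter IX]{zygmund} and \cite[Chapter XIV]{bary}.

Kholshchevnikova \cite{kholshchevnikova}, in a paper which formulates open
questions on this subject, obtained the following extension:
\begin{quote}
\emph{If the empty set is a set of uniqueness for a regular method, then so is
every set of uniqueness which is both $F_\sigma$ and $G_\delta$.}
\end{quote}
To our knowledge, the case of general Borel sets has remained open for each of
the three classical methods.

\subsection*{Results}

We show that the answer is negative, already for $G_\delta$ sets.

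\begin{theorem}
\label{thm:classical}
There exist a set of uniqueness $E$ of type $G_\delta$, and a non-zero
trigonometric series with coefficients tending to zero, which at every point
outside $E$ is summable to zero by the Abel method, by the Riemann method, and by
the Ces\`aro methods of all positive orders.
\end{theorem}

This follows from our main result, in which no method of summation appears. It
says that uniqueness can be destroyed by disregarding an arbitrarily sparse
sequence of partial sums, even if these are required to grow arbitrarily slowly.

\begin{theorem}
\label{thm:main}
Let $\omega(n) \geq 1$ be a non-decreasing sequence tending to infinity. There
exist a set of uniqueness $E$ of type $G_\delta$, a set $\Lambda$ of positive
integers, and a non-zero series \eqref{eq:series} with $c_n \to 0$, such that:
\begin{enumerate-math}
\item
$\#(\Lambda \cap [0,n]) \leq \omega(n)$ for all $n$.
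\item
For every $t \notin E$ we have $s_n(t) \to 0$ as $n \to \infty$, $n \notin \Lambda$.
\item
For every $t \notin E$ we have $s_n(t) = O(\omega(n))$.
\end{enumerate-math}
\end{theorem}

Many other methods are covered. Let a method assign to a series the limit of
$\sum_{n \geq 0} a_\tau(n) s_n$ as $\tau \to \infty$, where $\tau$ is a discrete
or continuous parameter. We understand regularity as the Toeplitz conditions
\[
\sup_\tau \sum_n |a_\tau(n)| < \infty, \qquad
\lim_\tau a_\tau(n) = 0, \qquad \lim_\tau \sum_n a_\tau(n) = 1,
\]
and we assume that no single partial sum keeps a definite weight:
\begin{equation}
\label{eq:diffuse}
a^*(n) := \sup_\tau |a_\tau(n)| \longrightarrow 0 \qquad (n \to \infty).
\end{equation}

\begin{theorem}
\label{thm:general}
Given countably many regular methods satisfying \eqref{eq:diffuse}, there exist a
set of uniqueness $E$ of type $G_\delta$ and a non-zero series \eqref{eq:series}
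with $c_n \to 0$, such that for each of these methods
\begin{equation}
\label{eq:strong}
\lim_\tau \sum_{n \geq 0} |a_\tau(n)| \, |s_n(t)|^p = 0
\qquad (t \notin E, \; p > 0).
\end{equation}
\end{theorem}

\begin{remarks}
1. All the closed subsets of the set $E$ in Theorem \ref{thm:classical} are sets
of uniqueness for the three classical methods. So for these methods a set of
multiplicity need not contain a closed one.

2. The set $E$ may be found inside any compact set of multiplicity of Hausdorff
dimension less than $1/5$. In particular it can have dimension zero.

3. The condition \eqref{eq:diffuse} cannot simply be dropped. When $c_n \to 0$,
summability by the means $(s_n + s_{n+1})/2$ is the same as convergence.
\end{remarks}

\subsection*{Approach}

By a theorem of K\"orner \cite{korner}, simplified by Kaufman \cite{kaufman}, a
Helson set can be a set of multiplicity. Debs and Saint-Raymond \cite{debs} used
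this to obtain a $G_\delta$ set, dense in a compact set of multiplicity, all of
whose closed subsets are sets of uniqueness (see also
\cite[Chapter VIII]{kechris-louveau}). Our set $E$ is of this kind, and is
contained in the support of the distribution $S$ defined by our series. The
difficulty is to control the partial sums at the points of $\supp S \setminus E$,
where the localization principle says nothing.

In Section \ref{sec:excluding} we give a condition under which a non-closed set is
a set of uniqueness. Section \ref{sec:riesz} adapts the argument of
\cite[Chapter 1]{lev}, in which Riesz products are averaged against a signed
measure provided by a lemma of Kahane. The main new step is in Section
\ref{sec:auxiliary}. There successive corrections, in the spirit of
\cite{kaufman} and \cite[Chapter 3]{lev}, are spread over disjoint sets by means
of a telescoping sum. In Section \ref{sec:main} the construction is moved to the
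circle by Kaufman's shrinking method, and in Section \ref{sec:methods} we deduce
Theorems \ref{thm:classical} and \ref{thm:general}.

\subsection*{Notation}

Lebesgue measure on $\T$ is normalized, ``smooth'' means $C^\infty$, and ``near a
set'' means on some neighborhood of it. The letter $C$ denotes absolute
constants. For a function or distribution on $\T$ or $\T^d$ we write
\[
\|S\| = \sup_n |\ft{S}(n)|, \qquad \|f\|_A = \sum_n |\ft{f}(n)|, \qquad
\dotprod{S}{f} = \sum_n \ft{S}(n) \ft{f}(-n).
\]
A \emph{pseudofunction} is a distribution $S$ on $\T$ with $\ft{S}(n) \to 0$, and
$s_n(S,t)$ denotes the partial sums of its Fourier series. If $f \in A$, that is,
$\|f\|_A < \infty$, then $fS$ is a pseudofunction and $\|fS\| \leq \|f\|_A \|S\|$.
If $f$ vanishes near $\supp S$ then $fS = 0$.

We will use the following classical fact \cite[Chapter V]{kahane-salem}:
\begin{equation}
\label{eq:localization}
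\parbox{0.8\textwidth}{\emph{A pseudofunction vanishes on an open set if and only
if its Fourier series converges to zero at every point of this set.}}
\end{equation}
We also need the existence of a non-zero pseudofunction whose support has
Hausdorff dimension zero, which is due to Ivashev-Musatov \cite{ivashev-musatov}.
Finally, every Lipschitz function $u$ on $\T$ satisfies
\begin{equation}
\label{eq:bernstein}
\|u\|_A \leq C \big( h^{-1/2} \|u\|_{L^2} + h^{1/2} \|u'\|_{L^2} \big),
\qquad 0 < h \leq 1,
\end{equation}
by the Cauchy--Schwarz inequality applied to $|n| \leq 1/h$ and to $|n| > 1/h$.


\section{Excluding convergent series}
\label{sec:excluding}

\subsection{}
The following condition will be used to show that $E$ is a set of uniqueness.

\begin{lemma}
\label{lemma:uniqueness}
Let $K \subset \T$ be a compact set of Hausdorff dimension less than $1/5$, and
let $E \subset K$ be a $G_\delta$ set. Suppose that no compact subset of $E$
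supports a non-zero pseudofunction. Then $E$ is a set of uniqueness.
\end{lemma}

The idea is that boundedness of the partial sums at a point makes a distribution
almost odd with respect to that point. Two such points make it almost periodic,
with a short period, and this forces it to be locally small.

\subsection{Two points}
By an \emph{$h$-bump at $x$}, where $0 < h < 1/10$, we mean a function $\psi$
which vanishes outside $[x - 2h, x + 2h]$ and has Lipschitz constant at most
$4/h$. Such a function satisfies
\begin{equation}
\label{eq:bump}
\|\psi\|_A \leq C, \qquad \|\psi\| \leq \|\psi\|_{L^1} \leq C h,
\end{equation}
the first estimate being a consequence of \eqref{eq:bernstein}.

\begin{lemma}
\label{lemma:two-points}
Let $S$ be a pseudofunction such that $\|S\|$, $|s_n(S,x)|$ and $|s_n(S,x+h)|$ are
at most $1$ for all $n$. Then $\|\psi S\| \leq C h^{1/5}$ for every $h$-bump
$\psi$ at $x$.
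\end{lemma}

\begin{proof}
We may assume $x = 0$. Let $w \in A$ be an even function which vanishes outside
$[-\ell, \ell]$, where $\ell \leq 1$. Summation by parts gives
\[
|\dotprod{S}{w}| = \Big| \sum_{n \geq 0} \big( \ft{w}(n) - \ft{w}(n+1) \big)
s_n(S,0) \Big| \leq \|(1 - e^{it}) \, w\|_A.
\]
Multiplying $1 - e^{it}$ by a trapezoid function and using \eqref{eq:bernstein},
we see that it agrees on $[-\ell, \ell]$ with a function whose $A$-norm is at most
$C \ell$. Hence
\begin{equation}
\label{eq:even}
|\dotprod{S}{w}| \leq C \ell \, \|w\|_A.
\end{equation}
For $\ell > 1$ this is trivially true. The same estimate holds for functions which
are even with respect to the point $h$ and vanish outside $[h - \ell, h + \ell]$.

Now let $\varphi \in A$ vanish outside $[-\ell, \ell]$, where $\ell \geq h$. Apply
these two estimates to $\varphi(t) + \varphi(-t)$ and to
$\varphi(-t) + \varphi(t - 2h)$ respectively, and subtract. We get
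\begin{equation}
\label{eq:period}
|\dotprod{S}{\varphi(t) - \varphi(t - 2h)}| \leq C \ell \, \|\varphi\|_A.
\end{equation}

Fix $k \in \Z$, and put $J = \lceil h^{-2/5} \rceil$ and
$\varphi_j(t) = \psi(t - 2jh) \, e^{ik(t - 2jh)}$. By \eqref{eq:bump} and
\eqref{eq:period} we have $|\dotprod{S}{\varphi_j - \varphi_{j+1}}| \leq C J h$
for $0 \leq j < J$. Therefore
\[
|\dotprod{S}{\varphi_0}| \leq C J^2 h +
\frac1{J} \Big\| \sum_{0 \leq j < J} \varphi_j \Big\|_A.
\]
The last sum equals $e^{ikt} u(t)$, where $u$ is a sum of $J$ translates of $\psi$
with coefficients of modulus one. The supports of these translates have bounded
overlap, so $\|u\|_{L^2} \leq C (Jh)^{1/2}$ and $\|u'\|_{L^2} \leq C (J/h)^{1/2}$.
Thus $\|u\|_A \leq C J^{1/2}$ by \eqref{eq:bernstein}, and
\[
|\ft{\psi S}(-k)| = |\dotprod{S}{\varphi_0}| \leq C (J^2 h + J^{-1/2})
\leq C h^{1/5}. \qedhere
\]
\end{proof}

\subsection{Removing a compact set}

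\begin{lemma}
\label{lemma:uniform}
Let $Q$ be a compact set of dimension less than $1/5$, and let $S$ be a
pseudofunction whose partial sums are uniformly bounded on $Q$. Then for every
$\eps > 0$ there is a smooth function $g$, equal to $1$ near $Q$, with
$\|gS\| < \eps$.
\end{lemma}

\begin{proof}
We may assume that $\|S\| \leq 1$ and that $|s_n(S,t)| \leq 1$ on $Q$. Given a
small $\delta > 0$, cover $Q$ by closed arcs $I_1, \dots, I_r$ which meet $Q$ and
satisfy $\sum |I_i|^{1/5} < \delta$. After shrinking them we have
$I_i = [x_i, x_i + h_i]$ with both endpoints in $Q$.

If $h_i > 0$, then $\|\psi S\| \leq C h_i^{1/5}$ for every $h_i$-bump $\psi$ at
$x_i$, by Lemma \ref{lemma:two-points}. If $h_i = 0$, we replace $h_i$ by a
positive number so small that $\|\psi S\| < \delta / r$ for every $h_i$-bump. This
is possible because \eqref{eq:bump} gives
$\|\psi S\| \leq C \|S - p\| + C h_i \|p\|_A$ for any trigonometric polynomial $p$.

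Order the arcs so that $h_1 \geq \dots \geq h_r$. Let $\theta_i$ be the trapezoid
function which is equal to $1$ for $|t - x_i| \leq 3h_i/2$ and to $0$ for
$|t - x_i| \geq 2h_i$. Put $g_0 = 0$ and $g_i = \max(\theta_1, \dots, \theta_i)$.
Both $g_i$ and $g_{i-1}$ have Lipschitz constant at most $2/h_i$, so
$g_i - g_{i-1}$ is an $h_i$-bump at $x_i$. Summing over $i$ we obtain
$\|g_r S\| \leq C \delta$. Also $g_r = 1$ near $Q$. It remains to convolve $g_r$
with a smooth probability density supported sufficiently close to $0$, which
changes it arbitrarily little in the $A$-norm.
\end{proof}

\begin{lemma}
\label{lemma:pointwise}
Let $P$ be a compact set of dimension less than $1/5$, and let $S$ be a
pseudofunction whose partial sums are bounded at each point of $P$. Then for every
$\eps > 0$ there is a smooth function $g$, vanishing near $P$, with
$\|gS - S\| < \eps$.
\end{lemma}

\begin{proof}
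Let $\mathcal{I}$ be the set of smooth functions $u$ such that $uS$ is a norm
limit of products $gS$, with $g$ smooth and vanishing near $P$. This is an ideal
in $C^\infty(\T)$, and we have to show that $1 \in \mathcal{I}$. Let $Q \subset P$
be the set of common zeros of $\mathcal{I}$.

Every smooth $v$ which vanishes near $Q$ belongs to $\mathcal{I}$. Indeed, by
compactness some finite sum $w = \sum |u_i|^2$, $u_i \in \mathcal{I}$, is positive
on $\supp v$, and $v$ is a smooth multiple of $w$. So it suffices to prove that
$Q$ is empty.

Suppose it is not. By Baire's theorem there is a closed arc $I$, whose interior
meets $Q$, such that the partial sums of $S$ are uniformly bounded on $Q \cap I$.
Take a smooth $u$, supported in the interior of $I$, which is not identically zero
on $Q$. Lemma \ref{lemma:uniform} gives smooth functions $g$, equal to $1$ near
$Q \cap I$, with $\|gS\|$ as small as we wish. The function $u(1-g)$ vanishes near
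$Q$, so it belongs to $\mathcal{I}$, and
$\|uS - u(1-g)S\| \leq \|u\|_A \|gS\|$. Hence $u \in \mathcal{I}$, which
contradicts the definition of $Q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:uniqueness}]
Suppose that a non-zero series converges to zero outside $E$. By the
Cantor--Lebesgue theorem and \eqref{eq:localization}, it is the Fourier series of
a pseudofunction $S$ supported by $K$. For any smooth $g$,
\[
|s_n(gS,t) - g(t) \, s_n(S,t)| \leq 2 \|S\| \sum_k |k| \, |\ft{g}(k)|,
\]
as one checks first for $g = e^{ikt}$. So the partial sums of $gS$ are bounded at
each point outside $E$.

Write $K \setminus E$ as a union of compact sets $P_1, P_2, \dots$ and put
$S_0 = S$. By Lemma \ref{lemma:pointwise} we can choose successively smooth
functions $g_j$, vanishing near $P_j$, such that $S_j = g_j S_{j-1}$ satisfies
$\|S_j - S_{j-1}\| < 2^{-j-1} \|S\|$. Then $S_j$ converges to a non-zero
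pseudofunction. Its support lies in $K$ and is disjoint from every $P_j$, so it is
a compact subset of $E$. This is contrary to the assumption.
\end{proof}


\section{Riesz products}
\label{sec:riesz}

\subsection{Kahane's lemma}
We use the following result from \cite[p.~214]{kahane-salem}. A proof can also be
found in \cite[Lemma 1.2]{lev}.

\begin{lemma}[Kahane]
\label{lemma:kahane}
For every non-degenerate closed interval $I \subset (0,1)$ and every $\delta > 0$,
there exists a real measure $\rho$ with finite support in $I$, such that
$\int d\rho = 1$ and $|\int s^k \, d\rho(s)| < \delta$ for all $k \geq 1$.
\end{lemma}

By reflection, such a measure exists in every open subinterval of $(-1,1)$.

\subsection{Concentration}
For $-1 < s < 1$ put
\[
\lambda_s(t) = \prod_{j=1}^{N} (1 + s \cos 3^j t), \qquad
Y(t) = \frac{2}{N} \sum_{j=1}^{N} \cos 3^j t.
\]
The integers $\sum \tau_j 3^j$, $\tau_j \in \{-1,0,1\}$, are distinct. They carry
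the spectrum of $\lambda_s$, and
\begin{equation}
\label{eq:riesz}
\ft{\lambda}_s \Big( \sum \tau_j 3^j \Big) = (s/2)^{\sum |\tau_j|}.
\end{equation}
In particular $\lambda_s$ is a probability density. By \eqref{eq:riesz}, the
functions $\cos 3^j t$ have mean $s/2$ and are uncorrelated with respect to it. So
$Y$ has mean $s$ and variance at most $4/N$, and Chebyshev's inequality yields
\begin{equation}
\label{eq:concentration}
\int_{\{|Y - s| \geq \delta\}} \lambda_s \leq \frac{4}{N \delta^2}.
\end{equation}

\subsection{Prescribed levels}
The next lemma is a version of \cite[Lemma 1.4]{lev} with several levels. It is
important that the bound for $\|\chi\|_A$ does not depend on $\eta$.

\begin{lemma}
\label{lemma:levels}
Let $\Gamma \subset (-1,1)$ be a finite set, and let $0 < \eta < 1$. There exist
real smooth functions $X$, $\chi$ and $F_c$, $B_c$ $(c \in \Gamma)$ on $\T$ such
that:
\begin{enumerate-math}
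\item
$\|X\|_A \leq 3$, $|\ft{X}(0)| < \eta$ and $\|\chi\|_A \leq 1 + C_0 |\Gamma|$,
where $C_0$ is an absolute constant.
\item
$\ft{F}_c(0) = \ft{B}_c(0) = 1$ and $\|F_c - 1\| < \eta$.
\item
Near $\supp F_c$ the function $X$ is locally constant, $|X - c| < \eta$ and
$\chi = 1$.
\item
Near $\supp B_c$ we have $X = c$ and $\chi = 0$.
\end{enumerate-math}
\end{lemma}

\begin{proof}
Let $\delta = \eta / 10$. For each $c \in \Gamma$ take a measure $\rho_c$ as in
Lemma \ref{lemma:kahane}, supported in $(c - \delta, c + \delta) \cap (-1,1)$, and
set
\[
\lambda^c = \int \lambda_s \, d\rho_c(s).
\]
By \eqref{eq:riesz} we have $\|\lambda^c - 1\| < \delta$, whatever the value of
$N$. Since $\rho_c$ does not depend on $N$, the estimate \eqref{eq:concentration}
allows us to fix $N$ so that
\[
\int_{\{|Y - c| \geq 2\delta\}} |\lambda^c| < \delta \qquad (c \in \Gamma).
\]
Next fix $0 < \theta < 1$ such that each $|\lambda^c|$ has integral less than
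$\delta$ over any set of measure at most $2\theta$.

We now turn $Y$ into a staircase function. Let $q$ be a real smooth function on
$\T$ with $q' = -1$ on an open arc $I$ of measure greater than $1 - \theta$. For a
positive integer $L$, the function
\[
Y_1(t) = Y \big( t + L^{-1} q(Lt) \big)
\]
is locally constant on the open set $O = \{t : Lt \in I\}$, which has the same
measure as $I$. As $L \to \infty$, the difference $Y_1 - Y$ is $O(1/L)$ and its
derivative is $O(1)$, uniformly in $t$. So by \eqref{eq:bernstein} with $h = 1/L$
we may fix $L$ such that $\|Y_1 - Y\|_A < \delta$.

Since $Y(0) = 2$ and $Y(\pi) = -2$, there are points $t_c$ with $Y_1(t_c) = c$.
Fix once and for all a real smooth function $\beta$ on $\R$, equal to $1$ on
$[-1,1]$ and to $0$ outside $[-2,2]$. Put $\beta_c(t) = \beta((t - t_c)/h)$, and
\[
\chi = 1 - \sum_{c} \beta_c, \qquad X = Y_1 - \sum_{c} (Y_1 - c) \beta_c.
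\]
By \eqref{eq:bernstein} we have $\|\beta_c\|_A \leq C_0$ and
$\|X - Y_1\|_A = O(h)$. Choose $h$ so small that $\|X - Y_1\|_A < \delta$, and
that the arcs $[t_c - 2h, t_c + 2h]$ are disjoint and have total measure less than
$\theta$. Then (i) holds, as $\|Y\|_A = 2$ and $\ft{Y}(0) = 0$. Any real smooth
$B_c$ with integral $1$ and support in $(t_c - h, t_c + h)$ satisfies (iv).

Finally, let $O_c$ be the open set of those points of $O$ which lie outside all
these arcs and satisfy $|Y - c| < 2\delta$. On $O_c$ the function $X = Y_1$ is
locally constant, $|X - c| < 3\delta$ and $\chi = 1$. The integral of
$|\lambda^c|$ over $\T \setminus O_c$ is less than $2\delta$. Hence there is a
real smooth $F$ with $\supp F \subset O_c$ and
$\|F - \lambda^c\|_{L^1} < 2\delta$. Then $\|F - 1\| < 3\delta$, and
$F_c = F / \ft{F}(0)$ satisfies $\|F_c - 1\| < 3\delta / (1 - 3\delta) < \eta$.
\end{proof}

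By (iii), the function $X$ takes only finitely many values $b$ on $\supp F_c$, and
they divide this support into disjoint compact sets. Thus
\begin{equation}
\label{eq:pieces}
F_c = \sum_b F_{c,b}, \qquad |b - c| < \eta,
\end{equation}
where each $F_{c,b}$ is smooth, and near its support $X = b$ and $\chi = 1$.


\section{Auxiliary function construction}
\label{sec:auxiliary}

\subsection{The main lemma}
In this section we work with independent variables $x_1, x_2, \dots$ and
$y_1, y_2, \dots$, each ranging over $\T$. Both norms $\|\cdot\|$ and
$\|\cdot\|_A$ are multiplicative on products of functions of disjoint sets of
variables.

\begin{lemma}
\label{lemma:main}
Let $0 < \eps < 1/3$. There exist smooth functions
\[
T_{-1} = 1, \qquad T_n = T_n(x_1, \dots, x_n, y_1, \dots, y_{n+1})
\quad (n \geq 0),
\]
compact sets $Q_j \subset \T$ and $D_j \subset \T^j$ $(j \geq 1)$, and a function
$f(x_1, x_2, \dots)$ with an absolutely convergent Fourier series, such that:
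\begin{enumerate-math}
\item
\label{item:norm}
$\sum_{n \geq 0} \|T_n - T_{n-1}\| \leq 3\eps$. The function $T_n - T_{n-1}$ has
mean zero in $x_n$ if $n \geq 1$, and in $y_1$ if $n = 0$.
\item
\label{item:q}
$T_n$ vanishes whenever $(y_1, \dots, y_{n+1})$ lies in a certain neighborhood of
$Q_1 \times \dots \times Q_{n+1}$ $(n \geq 0)$.
\item
\label{item:d}
If $y_j \notin Q_j$ and $(x_1, \dots, x_j) \notin D_j$, then $T_n = 0$ for all
$n \geq j$.
\item
\label{item:f-zero}
$f$ vanishes whenever $(x_1, \dots, x_j)$ lies in a certain neighborhood of $D_j$.
\item
\label{item:f-norm}
$\|f - 1 + 2X(x_1)\|_A \leq \eps$ for some $X$ with $\|X\|_A \leq 3$,
$|\ft{X}(0)| \leq \eps$.
\item
\label{item:finite}
With each variable one can associate a finite dimensional subspace of
$C^\infty(\T)$, containing the constants, so that every $T_n$ belongs to the
tensor product of the spaces associated with its variables.
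\end{enumerate-math}
\end{lemma}

The rest of the section is devoted to the proof.

\subsection{Successive corrections}
We construct by induction numbers $r_n > 0$, smooth functions
$f_n(x_1, \dots, x_n)$ and $\chi_n(x_n)$, and finite families $\G_n$ of smooth
products $g = g_1(x_1) \cdots g_n(x_n)$. To each $g \in \G_n$ there will
correspond a number $c(g) \in (-1,1)$ such that
\begin{equation}
\label{eq:invariant}
f_n = r_n \, c(g) \quad \text{and} \quad \chi_1 \cdots \chi_n = 1
\qquad \text{near $\supp g$ in $\T^n$.}
\end{equation}
We write $G_n = \sum_{g \in \G_n} g$. To begin with, let $f_0 = 1$, $r_0 = 2$,
$\G_0 = \{1\}$ and $c(1) = 1/2$.

At step $n \geq 1$, put $\Gamma_n = \{c(g) : g \in \G_{n-1}\}$. Choose
$0 < \eta_n < \eps$ so small that, with $r_n = \eta_n r_{n-1}$,
\begin{equation}
\label{eq:eta}
\eta_n \sum_{g \in \G_{n-1}} \|g\| \leq 2^{-n} \eps, \qquad
3 r_n \prod_{j=1}^{n} (1 + C_0 |\Gamma_j|) \leq 2^{-n} \eps.
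\end{equation}
Let $X_n$, $\chi_n$, $F_c$ and $B_c$ be given by Lemma \ref{lemma:levels} for
$\Gamma_n$ and $\eta_n$, and regard them as functions of $x_n$. Define
\begin{equation}
\label{eq:fn}
f_n = f_{n-1} - r_{n-1} \, \chi_1 \cdots \chi_{n-1} \, X_n.
\end{equation}
The family $\G_n$ consists of the products $g \, F_{c(g),b}$, where
$g \in \G_{n-1}$ and $b$ is as in \eqref{eq:pieces}. Near $\supp g \times \T$ we
have
\begin{equation}
\label{eq:fn-local}
f_n = r_{n-1} \big( c(g) - X_n \big).
\end{equation}
So $g \, F_{c(g),b}$ satisfies \eqref{eq:invariant} with the number
$(c(g) - b)/\eta_n$, and the step is complete.

Along with $G_n$ we consider a second function $U_n$:
\[
G_n = \sum_{g \in \G_{n-1}} g \, F_{c(g)}, \qquad
U_n = \sum_{g \in \G_{n-1}} g \, B_{c(g)}.
\]
From Lemma \ref{lemma:levels}(ii) and \eqref{eq:eta} we get
\begin{equation}
\label{eq:gn}
\|G_n - G_{n-1}\| \leq 2^{-n} \eps, \qquad
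\int G_n \, dx_n = \int U_n \, dx_n = G_{n-1}.
\end{equation}

By \eqref{eq:eta} and \eqref{eq:fn}, $\|f_{n+1} - f_n\|_A \leq 2^{-n} \eps$ for
$n \geq 1$. Hence $f_n$ converges in the $A$-norm to a function $f$. Since
$f_1 = 1 - 2X_1$, this function satisfies \ref{item:f-norm}.

By \eqref{eq:fn-local} and Lemma \ref{lemma:levels}(iv), both $f_n$ and $\chi_n$
vanish on a neighborhood of $\supp U_n$ in $\T^n$. All the later corrections in
\eqref{eq:fn} contain the factor $\chi_n$, so $f$ vanishes whenever
$(x_1, \dots, x_n)$ lies in this neighborhood. Thus \ref{item:f-zero} holds with
\[
D_j = \{(x_1, \dots, x_j) : (x_1, \dots, x_i) \in \supp U_i
\text{ for some } 1 \leq i \leq j\}.
\]

\subsection{A telescoping sum}
The functions $G_n$ converge in norm, but $f$ is merely small on their supports.
On the supports of the $U_n$ it vanishes, but their norms may be very large. The
variables $y_n$ serve to combine the two advantages.

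Choose a decreasing sequence $0 < \delta_n < \eps$ such that
\begin{equation}
\label{eq:delta}
2 \delta_n \|U_n - G_n\| \leq 2^{-n} \eps.
\end{equation}
There exist smooth functions $u_n$, $v_n$ on $\T$, with integral $1$ and with
\emph{disjoint supports}, such that $\|u_n - 1\| < \delta_n$ and
$\|v_n - 1\| < \delta_n$. For example, take the two functions $F_c$ of Lemma
\ref{lemma:levels} for $\Gamma = \{-1/2, 1/2\}$ and $\eta = \delta_n$. Put
\[
Q_n = \supp v_n, \qquad H_n = v_1(y_1) \cdots v_{n-1}(y_{n-1}) \, u_n(y_n).
\]
Since $\|u_n\| = \|v_n\| = 1$, we have
\begin{equation}
\label{eq:hn}
\|H_n\| = 1, \qquad
\|H_n - H_{n+1}\| = \|u_n(y_n) - v_n(y_n) \, u_{n+1}(y_{n+1})\| \leq 2 \delta_n.
\end{equation}
Now let $U_0 = 0$ and define
\begin{equation}
\label{eq:tn}
T_n = \sum_{i=1}^{n} (U_i - U_{i-1}) H_i + (G_n - U_n) H_{n+1}
\qquad (n \geq 0).
\end{equation}
Then $T_0 = u_1(y_1)$, and for $n \geq 1$ a direct calculation gives
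\[
T_n - T_{n-1} = (G_n - G_{n-1}) H_n + (U_n - G_n)(H_n - H_{n+1}).
\]
By \eqref{eq:gn}, \eqref{eq:delta} and \eqref{eq:hn}, this difference has norm at
most $2^{1-n} \eps$ and has mean zero in $x_n$. This proves \ref{item:norm}.

The function $H_i$ vanishes when $y_i$ is near $Q_i$, which gives \ref{item:q}.
Under the assumptions of \ref{item:d} we have $H_i = 0$ for $i > j$ and $U_i = 0$
for $i \leq j$, so for $n \geq j$ every term in \eqref{eq:tn} is zero. Finally,
\ref{item:finite} holds if we associate with $y_n$ the span of $1, u_n, v_n$, and
with $x_n$ the span of $1$ and the functions $F_{c,b}$, $B_c$ used at step $n$.
Lemma \ref{lemma:main} is proved. \qed


\section{Proof of main result}
\label{sec:main}

\subsection{Shrinking lemma}
Part (i) of the next lemma is the usual basis of Kaufman's method; compare
\cite[Lemma 4.2]{lev}. Part (ii) says that, away from the support, a rapidly
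oscillating perturbation affects only a bounded number of partial sums.

\begin{lemma}
\label{lemma:shrinking}
Let $R_l$ $(l \in \Z)$ be pseudofunctions with $\sum \|R_l\| < \infty$. For a
positive integer $\nu$ put $R^\nu = \sum_l e^{il\nu t} R_l$.
\begin{enumerate-math}
\item
We have $\limsup_{\nu \to \infty} \|R^\nu\| \leq \sup_l \|R_l\|$.
\item
Suppose that $R_0 = 0$, and that all the $R_l$ vanish on a common neighborhood of
a compact set $Z$. Then for every $\delta > 0$ there is a positive integer $L$,
not depending on $\nu$, such that for $t \in Z$ we have $|s_n(R^\nu, t)| \leq L$
for all $n$, and $|s_n(R^\nu, t)| \leq \delta$ for all $n$ outside the set
\[
\Lambda(\nu, L) = \{l \nu + j : 1 \leq l \leq L, \; |j| \leq L\}.
\]
\end{enumerate-math}
\end{lemma}

\begin{proof}
If the $R_l$ are trigonometric polynomials and only finitely many of them are
non-zero, then for large $\nu$ the terms of $R^\nu$ have disjoint spectra. This
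gives (i) in this case, and the general case follows by approximation.

To prove (ii), recall that the Dirichlet kernel is
$(e^{i(n+1)u} - e^{-inu}) / (e^{iu} - 1)$. Choose $d > 0$ such that the supports
of the $R_l$ are at distance at least $2d$ from $Z$. Let $\psi$ be a smooth
function on $\T$ which agrees with $1/(e^{iu} - 1)$ outside $(-d,d)$. For
$t \in Z$ we then have, pairing in the variable $u$,
\[
s_n(R^\nu, t) = \big\langle R^\nu, \; \psi(u-t) \,
\big( e^{i(n+1)(u-t)} - e^{-in(u-t)} \big) \big\rangle.
\]
With $\gamma_l(k) = \sum_j |\ft{\psi}(j)| \, |\ft{R}_l(k - j)|$ it follows that
\[
|s_n(R^\nu, t)| \leq \sum_{l \neq 0}
\big( \gamma_l(n - l\nu) + \gamma_l(-n - 1 - l\nu) \big).
\]
Each sequence $\gamma_l$ tends to zero at $\pm\infty$, and
$\sum_l \sup \gamma_l < \infty$. Choose $L_0 \geq 1$ with
$\sum_{|l| > L_0} \sup \gamma_l < \delta/4$. Then choose $L$, larger than $L_0$
and than $2 \sum_l \sup \gamma_l$, such that $\gamma_l(k) < \delta / (8 L_0)$ for
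$|l| \leq L_0$ and $|k| \geq L$. The first bound is now clear. If $n \geq 0$ lies
outside $\Lambda(\nu, L)$, then $|n \pm l\nu| \geq L + 1$ for $1 \leq l \leq L_0$,
and we get the second bound.
\end{proof}

\subsection{An infinite product}
For each $k \geq 1$ apply Lemma \ref{lemma:main} with $\eps_k = 2^{-k-3}$, using a
separate set of variables for each $k$. The resulting objects will carry an upper
index $k$. Arrange all the variables in one sequence $z_1, z_2, \dots$ in such a
way that those with a given index $k$ appear in the order
\begin{equation}
\label{eq:order}
y^k_1, \; y^k_2, \; x^k_1, \; y^k_3, \; x^k_2, \; y^k_4, \; x^k_3, \; \dots
\end{equation}
The point of this order is that $y^k_{n+1}$ precedes $x^k_n$.

Define $M_m(z_1, \dots, z_m)$ as a product over $k$. Its $k$-th factor is $T^k_n$,
where $n \geq -1$ is the largest integer such that $x^k_1, \dots, x^k_n$ and
$y^k_1, \dots, y^k_{n+1}$ are all among $z_1, \dots, z_m$. Only finitely many
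factors differ from $1$, and $M_0 = 1$.

By Lemma \ref{lemma:main}\ref{item:norm} each $T^k_n$ has mean $1$ and satisfies
$\|T^k_n - 1\| < 1$, so $\|T^k_n\| = 1$. In passing from $M_{m-1}$ to $M_m$ at
most one factor changes. It changes from $T^k_{-1}$ to $T^k_0$ if $z_m = y^k_1$,
and from $T^k_{n-1}$ to $T^k_n$ if $z_m = x^k_n$. Consequently
\begin{equation}
\label{eq:mm}
\int (M_m - M_{m-1}) \, dz_m = 0, \qquad
\sum_{m \geq 1} \|M_m - M_{m-1}\| \leq \sum_{k \geq 1} 3 \eps_k = \tfrac{3}{8}.
\end{equation}

Let $\W_m$ be the tensor product of the spaces associated with $z_1, \dots, z_m$
in Lemma \ref{lemma:main}\ref{item:finite}, and let $\W_0$ consist of the
constants. These spaces are finite dimensional, $\W_{m-1} \subset \W_m$ and
$M_m \in \W_m$. Every $M \in \W_m$ has an expansion
\begin{equation}
\label{eq:expansion}
M = \sum_{l \in \Z} M^{[l]} \, e^{ilz_m}, \qquad M^{[l]} \in \W_{m-1},
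\end{equation}
in which $\|M^{[l]}\| \leq \|M\|$ and $\sum_l \|M^{[l]}\| < \infty$.

\subsection{Successive approximations}
Fix a pseudofunction $S_0$ with $\|S_0\| = 1$, whose support $K$ has Hausdorff
dimension less than $1/5$. We will choose positive integers
$\nu_1 < \nu_2 < \cdots$ and make the substitution $z_m = \nu_m t$. Each variable
then becomes a function of $t \in \T$, and we write $x^k_j(t)$, $y^k_j(t)$
accordingly. For $M \in \W_m$ denote
\[
\Phi(M) = M(\nu_1 t, \dots, \nu_m t) \, S_0,
\]
and put $S_m = \Phi(M_m)$. We will ensure that
\begin{equation}
\label{eq:transfer}
\|\Phi(M)\| \leq (2 - 2^{-m}) \|M\| \qquad (M \in \W_m),
\end{equation}
which is true for $m = 0$.

Suppose that $\nu_1, \dots, \nu_{m-1}$ have been chosen. By \eqref{eq:expansion}
and Lemma \ref{lemma:shrinking}(i), each $M \in \W_m$ satisfies
\[
\limsup_{\nu_m \to \infty} \|\Phi(M)\| \leq (2 - 2^{1-m}) \|M\|.
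\]
We also have $\|\Phi(M)\| \leq \|M\|_A$ for every value of $\nu_m$. Since $\W_m$
is finite dimensional, the maps $\Phi$ are equicontinuous and the unit sphere of
$\W_m$ is compact. It follows that \eqref{eq:transfer} holds for all sufficiently
large $\nu_m$.

We turn to the partial sums. For each $k$ such that $y^k_1$ is among
$z_1, \dots, z_{m-1}$, let
\[
P_{k,m} = \{t : y^k_j(t) \in Q^k_j \text{ for all $j$ such that $y^k_j$ is among
$z_1, \dots, z_{m-1}$}\}.
\]
Let $Z_m$ be the union of these finitely many compact sets. It does not depend on
$\nu_m$. We claim that
\begin{equation}
\label{eq:vanishing}
M_{m-1}(\nu_1 t, \dots, \nu_{m-1} t) = M_m(\nu_1 t, \dots, \nu_{m-1} t, z) = 0
\end{equation}
for all $t$ in a neighborhood of $Z_m$ and all $z \in \T$. Indeed, for $k$ as
above, the $k$-th factor of either product is some $T^k_n$ with $n \geq 0$. The
variables $y^k_1, \dots, y^k_{n+1}$ are all among $z_1, \dots, z_{m-1}$. For
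$n = 0$ this is our assumption on $k$, and for $n \geq 1$ it follows from
\eqref{eq:order}. By Lemma \ref{lemma:main}\ref{item:q} this factor vanishes for
$t$ near $P_{k,m}$, whatever the value of $z$.

By \eqref{eq:mm} and \eqref{eq:expansion} we can write
\[
S_m - S_{m-1} = \sum_{l \neq 0} e^{il\nu_m t} R_l, \qquad
R_l = \Phi \big( (M_m - M_{m-1})^{[l]} \big).
\]
The pseudofunctions $R_l$ do not depend on $\nu_m$, and by \eqref{eq:vanishing}
they vanish on a common neighborhood of $Z_m$. Lemma \ref{lemma:shrinking}(ii)
provides an integer $L_m$, not depending on $\nu_m$, such that with
$\Lambda_m = \Lambda(\nu_m, L_m)$,
\begin{equation}
\label{eq:sums}
|s_n(S_m - S_{m-1}, t)| \leq
\begin{cases}
L_m, & n \in \Lambda_m,\\
2^{-m}, & n \notin \Lambda_m,
\end{cases}
\qquad t \in Z_m.
\end{equation}

We now take $\nu_m$ so large that \eqref{eq:transfer} holds, that the number
$\min \Lambda_m = \nu_m - L_m$ is positive and exceeds all the elements of
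$\Lambda_1, \dots, \Lambda_{m-1}$, and that
\begin{equation}
\label{eq:omega}
\omega(\nu_m - L_m) \geq \sum_{i=1}^{m} L_i (2L_i + 1).
\end{equation}
This completes the inductive step.

By \eqref{eq:mm} and \eqref{eq:transfer} we have
$\sum \|S_m - S_{m-1}\| \leq 3/4$. Hence $S_m$ converges in norm to a non-zero
pseudofunction $S$, supported by $K$. The series required in Theorem
\ref{thm:main} will be the Fourier series of $S$. We put
$\Lambda = \bigcup \Lambda_m$. Since $\Lambda_i$ has at most $L_i(2L_i + 1)$
elements, part (i) of the theorem follows from \eqref{eq:omega}.

\subsection{The set of uniqueness}
Let
\[
\varphi_k(t) = f^k \big( x^k_1(t), x^k_2(t), \dots \big),
\]
let $V_k$ be the interior of the zero set of $\varphi_k$, and define
\[
E = \supp S \cap \bigcap_{k \geq 1} V_k.
\]
This is a $G_\delta$ subset of $K$. We check the condition of Lemma
\ref{lemma:uniqueness}.

Write $x^k_1(t) = \mu_k t$. The integers $\mu_k$ are distinct, so they tend to
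infinity. Our substitution does not increase the $A$-norm, hence Lemma
\ref{lemma:main}\ref{item:f-norm} gives
\[
\|\varphi_k - 1 + 2 X^k(\mu_k t)\|_A \leq \eps_k, \qquad
\|X^k\|_A \leq 3, \qquad |\ft{X^k}(0)| \leq \eps_k.
\]
Let $R$ be a pseudofunction supported by a compact subset of $E$. Then $\varphi_k$
vanishes near $\supp R$, so $\varphi_k R = 0$. Taking the $n$-th Fourier
coefficient we obtain
\[
|\ft{R}(n)| \leq 3 \eps_k \|R\| + 6 \sup_{l \neq 0} |\ft{R}(n - l \mu_k)|.
\]
The right hand side tends to zero as $k \to \infty$, so $R = 0$. By Lemma
\ref{lemma:uniqueness}, $E$ is a set of uniqueness.

\subsection{Conclusion of the proof}
It remains to verify parts (ii) and (iii) of Theorem \ref{thm:main} at a point
$t \notin E$. If $t \notin \supp S$, then $s_n(S,t) \to 0$ by
\eqref{eq:localization}. So assume that $t \in \supp S$ and that $t \notin V_k$
for some $k$. We first show that
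\begin{equation}
\label{eq:in-p}
y^k_j(t) \in Q^k_j \qquad \text{for all $j \geq 1$.}
\end{equation}
Since $t \notin V_k$, Lemma \ref{lemma:main}\ref{item:f-zero} implies that
$(x^k_1(t), \dots, x^k_j(t)) \notin D^k_j$. If also $y^k_j(t) \notin Q^k_j$, then
both conditions persist on some neighborhood of $t$. By Lemma
\ref{lemma:main}\ref{item:d}, the $k$-th factor of $M_m$ vanishes on this
neighborhood for all large $m$. Then $S$ vanishes there too, which is impossible.
This proves \eqref{eq:in-p}.

Let $m_0$ be defined by $z_{m_0} = y^k_1$. By \eqref{eq:in-p} we have $t \in Z_m$
for every $m > m_0$. Write
\begin{equation}
\label{eq:decomposition}
s_n(S,t) = s_n(S_{m_0}, t) + \sum_{m > m_0} s_n(S_m - S_{m-1}, t).
\end{equation}
By \eqref{eq:vanishing}, each $S_m$ with $m \geq m_0$ vanishes near $t$. So by
\eqref{eq:localization} every single term in \eqref{eq:decomposition} tends to
zero as $n \to \infty$. For $n \notin \Lambda$ the $m$-th term of the sum is at
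most $2^{-m}$ in modulus, by \eqref{eq:sums}. Dominated convergence now gives
part (ii).

If $n \in \Lambda$, then $n$ belongs to exactly one set $\Lambda_m$, and
$L_m \leq \omega(n)$ by \eqref{eq:omega}. Hence for all $n$,
\[
|s_n(S,t)| \leq |s_n(S_{m_0}, t)| + 1 + \omega(n).
\]
This gives part (iii), and Theorem \ref{thm:main} is proved. \qed


\section{Methods of summation}
\label{sec:methods}

\subsection{}
The two remaining theorems are deduced with the help of:

\begin{lemma}
\label{lemma:methods}
Suppose that a regular method satisfies $a^*(n) \, \omega(n)^p = O(1)$ for every
$p > 0$. Then the series and the set given by Theorem \ref{thm:main} satisfy
\eqref{eq:strong}.
\end{lemma}

\begin{proof}
Fix $t \notin E$ and $p > 0$. The part of the sum in \eqref{eq:strong} taken over
$n \notin \Lambda$ tends to zero, by Theorem \ref{thm:main}(ii) and the first two
Toeplitz conditions. Let $n_1 < n_2 < \cdots$ be the elements of $\Lambda$. Then
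$\omega(n_i) \geq i$, and so
\[
a^*(n_i) \, |s_{n_i}(t)|^p = O \big( a^*(n_i) \, \omega(n_i)^p \big)
= O \big( \omega(n_i)^{-2} \big) = O(i^{-2}).
\]
Since $a_\tau(n_i) \to 0$ for each $i$, the part taken over $\Lambda$ tends to
zero by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Choose integers $N_2 < N_3 < \cdots$ such that each of the first $j$ methods
satisfies $a^*(n) \leq j^{-j}$ for $n \geq N_j$. Put $\omega(n) = 1$ for
$n < N_2$, and $\omega(n) = j$ for $N_j \leq n < N_{j+1}$. Then Lemma
\ref{lemma:methods} applies to all the methods.
\end{proof}

\subsection{}
For the classical methods an explicit sequence $\omega$ can be used.

\begin{proof}[Proof of Theorem \ref{thm:classical}]
We apply Theorem \ref{thm:main} with $\omega(n) = \log(n+3)$. By Lemma
\ref{lemma:methods} it is enough to check that in each case $a^*(n)$ is bounded by
a constant times a negative power of $n$.

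For the Abel method the weights are $(1-r) r^n$, $0 < r < 1$, and they do not
exceed $1/(n+1)$.

For the Ces\`aro method of order $0 < \alpha \leq 1$ the weights are
$A^{\alpha-1}_{N-n} / A^{\alpha}_N$, $0 \leq n \leq N$, where
$A^\alpha_N = \binom{N + \alpha}{N}$. They do not exceed
$1/A^\alpha_n = O(n^{-\alpha})$. Summability of order $1$ implies summability of
all higher orders.

For the Riemann method one takes the limit of $\sum c_n e^{int} \kappa(nh)$ as
$h \to 0^+$, where $\kappa(u) = (\sin u / u)^2$. Summation by parts leads to the
weights $\kappa(nh) - \kappa((n+1)h)$. Since $|\kappa'(u)| \leq C/(1 + u^2)$, they
satisfy the Toeplitz conditions, and their moduli are at most
$Ch / (1 + n^2 h^2) \leq C/n$.
\end{proof}


\begin{thebibliography}{99}
\addtolength{\itemsep}{2pt}

\bibitem{bary}
N. K. Bary,
``A treatise on trigonometric series'',
Pergamon Press, 1964.

\bibitem{debs}
G. Debs and J. Saint-Raymond,
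``Ensembles bor\'eliens d'unicit\'e et d'unicit\'e au sens large'',
Ann. Inst. Fourier (Grenoble) \textbf{37} (1987), 217--239.

\bibitem{ivashev-musatov}
O. S. Ivashev-Musatov,
``M-sets and $h$-measures'' (in Russian),
Mat. Zametki \textbf{3} (1968), 441--447.

\bibitem{kahane-salem}
J.-P. Kahane and R. Salem,
``Ensembles parfaits et s\'eries trigonom\'etriques'',
2nd ed., Hermann, 1994.

\bibitem{kaufman}
R. Kaufman,
``M-sets and distributions'',
Ast\'erisque \textbf{5} (1973), 225--230.

\bibitem{kechris-louveau}
A. S. Kechris and A. Louveau,
``Descriptive set theory and the structure of sets of uniqueness'',
Cambridge University Press, 1987.

\bibitem{kholshchevnikova}
N. N. Kholshchevnikova,
``Sets of uniqueness for regular methods of summation'',
Bull. L. N. Gumilyov Eurasian Natl. Univ., Math. Comput. Sci. Mech. Ser.
\textbf{125} (2018), no. 4, 113--116.

\bibitem{korner}
T. W. K\"orner,
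``A pseudofunction on a Helson set'', I and II,
Ast\'erisque \textbf{5} (1973), 3--224 and 231--239.

\bibitem{kozma-olevskii}
G. Kozma and A. Olevskii,
``Cantor uniqueness and multiplicity along subsequences'',
Algebra i Analiz \textbf{32} (2020); arXiv:1804.06902.

\bibitem{lev}
N. Lev,
``Piatetski-Shapiro's phenomenon and related problems'',
Ph.D. thesis, Tel-Aviv University, 2008.

\bibitem{lev-olevskii}
N. Lev and A. Olevskii,
``Piatetski-Shapiro phenomenon in the uniqueness problem'',
C. R. Acad. Sci. Paris, Ser. I \textbf{340} (2005), 793--798.

\bibitem{marcinkiewicz-zygmund}
J. Marcinkiewicz and A. Zygmund,
``Two theorems on trigonometrical series'',
Mat. Sbornik \textbf{2(44)} (1937), 733--737.

\bibitem{piatetski}
I. I. Piatetski-Shapiro,
``Supplement to the work: On the problem of uniqueness of expansion of a function
in a trigonometric series'' (in Russian),
Moskov. Gos. Univ. U\v c. Zap. Mat. \textbf{165(7)} (1954), 79--97.

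\bibitem{zygmund}
A. Zygmund,
``Trigonometric series'', 2nd ed.,
Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
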